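\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amssymb,amsmath,amsthm,longtable,array}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}

\newcommand{\C}{\mathbb{C}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Zin}{\mathfrak{Zin}_5}
\newcommand{\tf}{\tilde f}
\newcommand{\spn}[1]{\langle #1\rangle}

\begin{document}

\noindent{\Large The algebraic and geometric classification of $5$-dimensional
Zinbiel algebras via trilinear forms}

\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract}:
{\it We classify complex $5$-dimensional Zinbiel algebras, algebraically and
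geometrically, by a short argument with trilinear forms. Their variety has
dimension $24$, $12$ irreducible components and $8$ rigid algebras. This corrects
the theorem of Alvarez, Fehlberg J\'unior and Kaygorodov, which gives $16$
components and $11$ rigid algebras.}

\section*{Introduction}

Two questions are usually asked about the $n$-dimensional algebras satisfying given
identities. The algebraic one asks for their isomorphism classes. The geometric one
asks for the irreducible components of the variety of their structure constants,
and for its open orbits. The second was answered by Gabriel for $4$-dimensional
unital associative algebras \cite{gabriel}, by Grunewald and O'Halloran for
$5$-dimensional nilpotent Lie algebras \cite{GRH}, and by Ignatyev, Kaygorodov and
Popov for $2$-step nilpotent algebras \cite{ikp}. Many more cases are collected in
\cite{kkp}.

Zinbiel algebras, which go back to Loday \cite{loday}, are defined by the identity
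\[(ab)c=a(bc+cb).\]
Dzhumadildaev and Tulenbaev showed that every finite-dimensional complex Zinbiel
algebra is nilpotent \cite{dt}. This is the only result on Zinbiel algebras that we
assume. Filiform Zinbiel algebras are described in \cite{aok}, the degenerations in
dimension $4$ in \cite{kppv}, and the $5$-dimensional algebras with $2$-dimensional
annihilator in \cite{amk}. Alvarez, Fehlberg J\'unior and Kaygorodov \cite{afk}
treated dimension $5$ in full. They applied the Skjelbred--Sund method \cite{ss} to
the list of $4$-dimensional algebras, and then compared the resulting algebras by
tables of degenerations and non-degenerations. We keep their names for the
algebras, and abbreviate $\M_j=[\mathfrak N_1^{\C}]^2_j$ and
$\N_j=[\mathfrak N_1]^2_j$.

The two main theorems of \cite{afk} are false as stated, so we prove them in
corrected form. For example, consider the products
\[
\begin{gathered}
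e_1e_2=e_3,\qquad e_2e_1=e_4,\qquad e_2e_4=-e_2e_3=e_5,\\
e_1e_4=-e_1e_3=e_5-t(e_3+e_4).
\end{gathered}
\]
Both sides of the Zinbiel identity vanish for every $t$. At $t=0$ this is
$\Z_{27}$, which is listed as rigid in \cite{afk}. But $\dim A^3$ equals $1$ for
$t=0$ and $2$ for $t\ne0$, so $\Z_{27}$ is not rigid. All the differences from
\cite{afk} are explained in Section~\ref{compare}.

Our method is to sort the algebras by the dimensions of their powers and to encode
the triple product in one trilinear form. The rest of the multiplication is then an
arbitrary bilinear form, taken modulo an explicit subspace. This is a Zinbiel
version of Macaulay's inverse systems, as used by Elias and Rossi for short
Gorenstein rings \cite{er}. It needs no classification in lower dimension and no
table of cohomology spaces.

\begin{theoremA}
The complex $5$-dimensional Zinbiel algebras that are neither split nor $2$-step
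nilpotent form $6$ one-parameter families and $48$ further isomorphism classes.
They are listed in Section~\ref{secA}.
\end{theoremA}

The list in \cite{afk} has $53$ further classes. It is complete, but five algebras
occur in it twice.

For the geometric classification we work with whole irreducible families instead of
single orbits. Stratifying by the Hilbert function in this way is standard for
commutative algebras (see \cite{cevv}), and the $2$-step nilpotent families are
those of \cite{ikp}. Two one-line deformations, a dimension count and four closed
conditions then replace all the tables of degenerations and non-degenerations.

\begin{theoremB}
The variety of complex $5$-dimensional Zinbiel algebras has dimension $24$. It has
exactly $12$ irreducible components and exactly $8$ rigid algebras.
\end{theoremB}

The numbers given in \cite{afk}, and quoted in the surveys \cite{kkp,rikh}, are $16$
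and $11$. Our determination of the components does not use Theorem~A, and a reader
interested only in them may skip Sections~\ref{normal} and~\ref{secA}.

\section{The algebraic classification of Zinbiel algebras}

\subsection{Method of classification}

Let $A$ be a finite-dimensional complex Zinbiel algebra, and let $A^k$ be the span
of the products of at least $k$ elements. The identity turns every product into a
sum of right-normed ones, so $A^{k+1}=AA^k$. The {\it type} of $A$ is the sequence
of the nonzero numbers $h_k=\dim A^k/A^{k+1}$. Since $A$ is nilpotent and
$h_{k+1}\le h_1h_k$, the possible types in dimension $5$ are
\[
\begin{gathered}
(5),\quad (4,1),\quad (3,2),\quad (2,3),\\
(3,1,1),\quad (2,2,1),\quad (2,1,2),\quad (2,1,1,1),\quad (1,1,1,1,1).
\end{gathered}
\]
The first row consists of the $2$-step nilpotent algebras, those with $A^3=0$.

Let $V$ be a complement to $A^2$. The letters $x,y$ (or $x,y,z$) denote a basis of
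$V^*$, and juxtaposition of forms is the tensor product. Thus $xy$ is the bilinear
form $(a,b)\mapsto x(a)y(b)$. We put $\omega=xy-yx$. For a trilinear form $f$ we put
\[\tf(a,b,c)=f(a,b,c)+f(a,c,b).\]

\begin{definition}
Let $W$ be a space of bilinear forms on $V$ and $f\neq0$ a trilinear form. The pair
$(W,f)$ is admissible if $f(a,\cdot,\cdot)\in W$ and $\tf(\cdot,\cdot,a)\in W$ for
all $a\in V$.
\end{definition}

For a basis $w_1,\dots,w_k$ of $W$, this means that $f=\sum l_iw_i$ and
$\tf=\sum w_ir_i$ with unique $l_i,r_i\in V^*$. Put
\[N=W+\spn{\,l_iv+vr_i : v\in V^*,\ 1\le i\le k\,}.\]
Given any bilinear form $\theta$ on $V$, let $A(W,f,\theta)$ be the algebra
$V\oplus\spn{u_1,\dots,u_k,e}$ whose only nonzero products are
\begin{equation}\label{table}
ab=\sum_i w_i(a,b)u_i+\theta(a,b)e,\qquad au_i=l_i(a)e,\qquad u_ia=r_i(a)e
\qquad(a,b\in V).
\end{equation}

\begin{lemma}\label{model}
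The Zinbiel algebras with $A^4=0$ and $\dim A^3=1$ are exactly the algebras
$A(W,f,\theta)$. Two of them are isomorphic if and only if their data differ by a
linear change of $V$, by multiplying $f$ and $\theta$ by independent nonzero
scalars, and by adding an element of $N$ to $\theta$.
\end{lemma}

\begin{proof}
Let $e$ span $A^3$, and lift a basis of $A^2/A^3$ to $u_1,\dots,u_k$. The products
then have the shape \eqref{table}, with linearly independent $w_i$. For
$a,b,c\in V$ we have $a(bc)=f(a,b,c)e$, where $f=\sum l_iw_i\ne0$. All other triple
products of basis vectors vanish, except those of the form $(ab)c$. So the Zinbiel
identity says exactly that $\sum w_ir_i=\tf$.

It remains to vary the choices. A linear change of the $u_i$ only changes the basis
of $W$. Adding multiples of $e$ to the $u_i$ adds an arbitrary element of $W$ to
$\theta$. Replacing each $a\in V$ by $a+\sum v_i(a)u_i$, with $v_i\in V^*$, adds
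$\sum(l_iv_i+v_ir_i)$ to $\theta$; adding multiples of $e$ to $a$ changes nothing.
Finally, rescaling $e$ multiplies $f$ and $\theta$ by a common factor, whereas
$t\cdot\mathrm{id}_V$ multiplies them by $t^3$ and $t^2$.
\end{proof}

\subsection{Admissible pairs}

In the next two lemmas, pairs are described up to the choice of a basis of $V^*$
and a scalar factor of $f$.

\begin{lemma}\label{line}
If $\dim W=1$ and $\dim V\le3$, the admissible pairs are $(\spn{xx},xxx)$ and
$(\spn\omega,l\omega)$ with $0\ne l\in V^*$. For the latter, $\tf=0$.
\end{lemma}

\begin{proof}
Write $W=\spn w$ and $f=lw$. Then $\tf=ls$, where $s(a,b)=w(a,b)+w(b,a)$. If $s=0$,
then $w=\omega$ in a suitable basis and $l$ is arbitrary. If $s\ne0$, the condition
$l\,s(\cdot,a)\in\spn w$ forces $w=lm$ for some $m\in V^*$. It also forces
$s(\cdot,a)=m(a)l+l(a)m\in\spn m$ for all $a$. Hence $l\in\spn m$.
\end{proof}

\begin{lemma}\label{plane}
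If $\dim W=\dim V=2$, the admissible pairs form six disjoint classes:
\begin{longtable}{lll}
{\rm(a)} & $W\ni xx$, & $f=xxx$;\\
{\rm(b)} & $W\ni\omega$, & $f=x\omega$;\\
{\rm(c)} & $W=\spn{xx,yy}$, & $f=xxx+yyy$;\\
{\rm(d)} & $W=\spn{xx,\omega}$, & $f=xxx+l\omega$, \ $0\neq l\in V^*$;\\
{\rm(e)} & $W=\spn{yx,xx+xy}$, & $f=y(xx+\omega)$;\\
{\rm(f)} & $W=\spn{xx,w}$, & $f=\gamma\,xxx+2p\,xw+q(p+q)\,yxx$,\\
 & & where $w=p\,xy+q\,yx$ and $p+q\ne0$.
\end{longtable}
\noindent We have $\tf=0$ only in class {\rm(b)}.
\end{lemma}

\begin{proof}
The form $D_a=2f(a,\cdot,\cdot)-\tf(\cdot,\cdot,a)$ lies in $W$. The expression
$D_a(b,b)=\tf(a,b,b)-\tf(b,b,a)$ is linear in $a$, quadratic in $b$, and zero for
$a=b$. Hence
\[D_a(b,b)=\omega(a,b)\,m(b)\qquad\text{for some }m\in V^*.\]

{\it Suppose that $m=0$.} Polarizing in $b$ gives
$3\tf(a,b,c)=\tf(a,b,c)+\tf(b,c,a)+\tf(c,a,b)$, so $\tf$ is totally symmetric. Thus
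$f=s+l\omega$ with $s$ totally symmetric and $l\in V^*$. Admissibility says that
$s(a,\cdot,\cdot)$ and $l(a)\omega$ lie in $W$ for all $a$. Like any binary cubic,
$s$ is equivalent to one of
\[0,\qquad xxx,\qquad xxx+yyy,\qquad xxy+xyx+yxx.\]
The first case gives (b), and the second gives (a) or (d). In the last two cases the
symmetric forms $s(a,\cdot,\cdot)$ already span a plane, so this plane is $W$ and
$l=0$. They give (c), and (f) with $p=q$.

{\it Suppose that $m\neq0$,} and take $x=m$. The quadratic forms $D_a(b,b)$ run over
all multiples of $x$ by a linear form. So $W$ is a plane in $\spn{xx,xy,yx}$ that
does not contain $\omega$. Let $a_1,a_2$ be the basis dual to $x,y$.

If $xx\in W$, then $W$ is as in (f). For
$f=x(\gamma\,xx+\lambda w)+y(\mu\,xx+\nu w)$ we get
\begin{align*}
\tf(\cdot,\cdot,a_1)&=2\gamma\,xx+(p+q)\lambda\,xy+2\mu\,yx+(p+q)\nu\,yy,\\
\tf(\cdot,\cdot,a_2)&=(p+q)(\lambda\,xx+\nu\,yx).
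\end{align*}
These lie in $W$ exactly when $\nu=0$ and $q(p+q)\lambda=2p\mu$. As $\tf$ is not
totally symmetric, $(\lambda,\mu)\neq0$, and we obtain (f).

If $xx\notin W$, then $W=\spn{yx+\sigma\,xx,\ xy+\tau\,xx}$ with $\sigma\ne\tau$.
Taking $(y+\sigma x)/(\tau-\sigma)$ as the new $y$ gives $W=\spn{yx,xx+xy}$. For
$f=(\alpha x+\gamma y)yx+(\beta x+\delta y)(xx+xy)$ we get
\begin{align*}
\tf(\cdot,\cdot,a_1)&=2\beta\,xx+(\alpha+\beta)xy+2\delta\,yx+(\gamma+\delta)yy,\\
\tf(\cdot,\cdot,a_2)&=(\alpha+\beta)xx+(\gamma+\delta)yx.
\end{align*}
These lie in $W$ exactly when $\alpha=\beta=\gamma+\delta=0$. This is (e), and then
$\tf=2yxx$.

In (f) we have
\[\tf=2\gamma\,xxx+2(p+q)\bigl(p\,xxy+p\,xyx+q\,yxx\bigr).\]
So $\tf$ is totally symmetric precisely in (a)--(d) and in (f) with $p=q$. These
cases are separated by the multiplicities of the roots of $s$ and by whether $l=0$.
In the remaining cases, $W$ contains a nonzero form $vv$ in (f) but not in (e).
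\end{proof}

\subsection{Algebras with $\dim A^3>1$}

\begin{lemma}\label{212}
The algebras of type $(2,1,2)$ are the algebras $V\oplus\spn u\oplus A^3$ whose
nonzero products are
\[ab=\omega(a,b)u+\theta(a,b)\qquad\text{and}\qquad au\in A^3\qquad(a,b\in V).\]
Here $a\mapsto au$ is a bijection $V\to A^3$, and $\theta\colon V\times V\to A^3$
is any bilinear map. There are four isomorphism classes, according as the binary
cubic $a\mapsto au\wedge aa\in\Lambda^2A^3$ is equivalent to $0$, $x^3$, $x^2y$ or
$x(x^2+y^2)$.
\end{lemma}

\begin{proof}
Let $u$ span $A^2$ modulo $A^3$. Since $A^3=Vu$, the map $a\mapsto au$ is
bijective. The quotients of $A$ by the lines in $A^3$ have the same $W=\spn w$, and
they realize $f=lw$ for every $l\neq0$. By Lemma~\ref{line}, $w$ is skew and $uV=0$.
Conversely, both sides of the identity vanish for the stated products.

Adding an element of $A^3$ to $u$, we make $\theta$ symmetric, so that it is
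determined by the quadratic map $a\mapsto aa$. Replacing each $a$ by $a+v(a)u$,
with $v\in V^*$, adds $v(a)\,au$ to $aa$. The maps $a\mapsto v(a)\,au$ form the
kernel of the surjection $aa\mapsto au\wedge aa$ from quadratic maps to cubics.
Rescaling $V$ rescales the cubic. So the cubic, up to $\GL(V)$ and scalars, is a
complete invariant.
\end{proof}

Put $a^1=a$ and $a^{k+1}=aa^k$. Induction on $i+j$ gives
\begin{equation}\label{powers}
a^ia^j=\tbinom{i+j-1}{j}a^{i+j}.
\end{equation}
Conversely, \eqref{powers} defines a Zinbiel algebra: take $a^k=t^k/k!$ with the
product $P\cdot Q=\int_0^tP'Q$. The next lemma is the case of dimension $5$ of the
filiform classification in \cite{aok}.

\begin{lemma}\label{long}
There is one algebra of type $(1,1,1,1,1)$; it has the basis $a,\dots,a^5$ for any
$a\notin A^2$. The algebras of type $(2,1,1,1)$ are those with a basis
$a,a^2,a^3,a^4,b$ and with nonzero products \eqref{powers} (where $a^5=0$) and
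\[ab=\beta_1a^4,\qquad ba=\beta_2a^4,\qquad bb=\beta_3a^4,\qquad\beta\in\C^3.\]
In each of them such bases form an $8$-dimensional set. There are three isomorphism
classes: $\beta=(0,0,1)$, which covers all $\beta$ with $\beta_3\neq0$, and
$\beta=(1,0,0)$ and $\beta=0$.
\end{lemma}

\begin{proof}
The first claim follows from \eqref{powers}. In type $(2,1,1,1)$, apply
Lemma~\ref{line} to $A/A^4$. Suppose that $W$ is skew, and let $u,e$ span $A^2/A^3$
and $A^3/A^4$. For $a\in V$ we have $aa\in A^3$ and $ua\in A^4$, so
\[0=(aa)u=a(au+ua)=l(a)\,ae.\]
Hence $A^4=Ve=0$, a contradiction. So $W=\spn{xx}$ and $f=xxx$.

Take any $a$ with $x(a)\ne0$, and $b\notin A^2$ with $x(b)=0$. Then
$ab,ba,bb\in A^3$. As $3ba^3=(ba)a^2=0$, the element $a^4$ spans $A^4$. Subtracting
a multiple of $a^2$ from $b$, we get $ab\in A^4$. Now $a(ba)=(ab)a=0$ and
$2a(bb)=(ab)b=0$ show that $ba,bb\in A^4$. Next,
\[2ba^2=(ba)a=0,\qquad a^2b=a(ab+ba)=0,\qquad a^3b=a(a^2b+ba^2)=0.\]
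This gives the stated table. Every $\beta$ is allowed, since it does not affect
triple products. The vector $a$ ranges over an open subset of $A$, and $b$ over an
open subset of the $3$-dimensional space $\{c: ac\in A^4\}$.

The substitutions $b\to b+ta^3$ and $a\to a+sb$ add $t(1,3)$ and $s\beta_3(1,1)$ to
$(\beta_1,\beta_2)$. Together with a rescaling of $b$, they give the three normal
forms. These are distinct, because the left annihilator and the two-sided
annihilator have dimensions $(1,1)$, $(2,1)$ and $(2,2)$ respectively.
\end{proof}

\subsection{Algebras with $\dim A^3=1$}\label{normal}

By Lemma~\ref{model}, it remains to classify $\theta$ modulo $N$ and up to a scalar,
under the substitutions that preserve $W$ and $\spn f$. The sign $\equiv$ denotes
equality modulo $N$.

\subsubsection{Type $(3,1,1)$, $f=xxx$}
Here $N=\spn{xx,\,xy+2yx,\,xz+2zx}$. So $\theta\equiv\beta+xv$, with $\beta$ a
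bilinear form in $y,z$ and $v\in\spn{y,z}$. We may change $y,z$ linearly, rescale
$x$ (which rescales $v$), and substitute $(y,z)\to(y,z)+kx$ with $k\in\C^2$. The
last operation fixes $\beta$ and adds $\beta(k,\cdot)-\frac12\beta(\cdot,k)$ to $v$.

Diagonalizing the symmetric part shows that $\beta$ is congruent to
\[0,\qquad zz,\qquad yz+\alpha zy\qquad\text{or}\qquad yy+yz-zy,\]
the only coincidence being $\alpha\leftrightarrow\alpha^{-1}$. We can make $v=0$
unless $\beta=0$, $\beta=zz$ or $\alpha^{\pm1}=2$. In each of these three cases
there is exactly one more orbit, with $v=y$, $v=y$ and (for $\alpha=2$) $v=z$
respectively.

\subsubsection{Type $(3,1,1)$, $f=l\omega$}
Here $N=\spn\omega+lV^*$, and we may take $l=z$ or $l=x$.

For $l=z$ we have $\theta\equiv Q+vz$, with $Q$ a quadratic form and $v$ a linear
form in $x,y$. We may change $x,y$ linearly and rescale $Q$ and $v$ independently.
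At most three points of $\mathbb P^1$ occur as roots, so only their coincidences
matter. For $v=0$ we get $Q=0,\,x^2,\,xy$. For $v=y$ we get
$Q=0,\,x^2,\,xy,\,y^2,\,x^2+y^2$.

For $l=x$ we have
\[\theta\equiv\alpha_1yy+\alpha_2yz+\alpha_3zy+\alpha_4zz+\alpha_5zx.\]
We may rescale $x,y,z$ and substitute $y\to y+sx$, $z\to z+ty+rx$. This
substitution adds to $(\alpha_1,\dots,\alpha_5)$ the vector
\[\bigl(t(\alpha_2+\alpha_3)+t^2\alpha_4,\ \ t\alpha_4,\ \ t\alpha_4,\ \ 0,\ \
s\alpha_3+r\alpha_4\bigr).\]
\begin{enumerate}
\item If $\alpha_4\ne0$, make $\alpha_3=\alpha_5=0$. Rescaling leaves $zz$, $yy+zz$
and $\alpha yy+yz+zz$.
\item If $\alpha_4=0\ne\alpha_3$, make $\alpha_5=0$. The ratio
$\alpha=\alpha_2/\alpha_3$ is invariant, and $\alpha_1$ can be removed unless
$\alpha=-1$. This leaves $\alpha yz+zy$ and $yy-yz+zy$.
\item If $\alpha_3=\alpha_4=0$, then $\alpha_5$ can only be rescaled, and
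$\alpha_1$ can be removed if $\alpha_2\ne0$. This leaves $yz$, $yz+zx$, $zx$,
$yy+zx$, $yy$ and $0$.
\end{enumerate}

\subsubsection{Type $(2,2,1)$}
We go through the classes of Lemma~\ref{plane}. Put $B=\spn{xx,xy,yx}$. In (a), (b),
(d) and (f) the line $\spn x$ is determined by the pair. So only rescalings and
$y\to y+tx$ are available. When $N$ has codimension $1$, there are two orbits:
$\theta\equiv0$ and $\theta\not\equiv0$.

\smallskip
(a) Here $W=\spn{xx,w}$ and $N=W+\spn{xy+2yx}$. If $w\notin B$, we can take $w=yy$
or $w=xy+yy$, according as $W$ consists of symmetric forms or not. Then $\theta=0$
or $xy$. If $w\in B$, we can take $w=p\,xy+q\,yx$, and $p:q$ is invariant. For
$p:q\neq1:2$ we have $N=B$, so $\theta=0$ or $yy$. For $p:q=1:2$ the substitution
sends $yy$ to $yy-t\,yx$ modulo $N$, so $\theta=0$, $yy$ or $yx$.

\smallskip
(b) Here $W=\spn{\omega,w}$ and $N=B+\spn w$. Comparing the roots of $w(a,a)$ with
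that of $x$, we get $w=xx$, $xy$, $yy$ or $xx+yy$. In the first two cases $\theta=0$
or $yy$. In the last two $\theta=0$.

\smallskip
(c) The space $N$ contains $xx$, $yy$, $xy+2yx$ and $yx+2xy$, so $\theta=0$.

\smallskip
(d) Here $N=B+lV^*$. Either $l=y$ and $\theta=0$, or $l=x$ and $\theta=0$ or $yy$.

\smallskip
(e) For $w_1=yx$ and $w_2=xx+xy$ we have $(l_1,r_1)=(-y,2x)$ and $(l_2,r_2)=(y,0)$.
So $N$ contains $W$, $yV^*$ and $xx$, and $\theta=0$.

\smallskip
(f) The ratio $p:q$ is invariant, and $y\to y+tx$ adds $t(p+q)(2p+q)$ to $\gamma$.
For $w_1=xx$ and $w_2=w$ we have
\[(l_1,r_1)=\bigl(\gamma x+q(p+q)y,\ 2\gamma x+2p(p+q)y\bigr),\qquad
(l_2,r_2)=\bigl(2p\,x,\ 2(p+q)x\bigr).\]
If $2p+q\ne0$, make $\gamma=0$. Then
\[N=\spn{xx,\ yy,\ p\,xy+q\,yx,\ 2p\,xy+q\,yx,\ p\,xy+(p+q)yx}.\]
So $\theta=0$ for $p\neq0$, and $\theta=0$ or $xy$ for $p=0$. If $2p+q=0$, then
$N=B$ and $\gamma$ can only be rescaled. So $\gamma=0$ or $1$, and $\theta=0$ or $yy$.

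\subsection{Classification theorem for $5$-dimensional Zinbiel algebras}\label{secA}

An algebra is {\it split} if it is the direct sum of an ideal and a one-dimensional
ideal with zero product.

\begin{theoremA}
Every complex $5$-dimensional Zinbiel algebra with $A^3\ne0$ is isomorphic to an
algebra in the following table. The only isomorphisms between its entries are
$\Z_{02}^\alpha\cong\Z_{02}^{1/\alpha}$. The six entries marked $*$ are the split
ones.

\renewcommand{\arraystretch}{1.25}
\begin{longtable}{|l|l|>{\raggedright\arraybackslash}p{8.6cm}|}
\hline
{\rm Type} & {\rm Data} & {\rm Algebras}\\ \hline
$(3,1,1)$, $f=xxx$ & $\theta$ &
$\Z_{01}(xy+zz)$, $\Z_{02}^\alpha(yz+\alpha zy)$, $\Z_{03}(yy+yz-zy)$,
$\Z_{04}(xz+yz+2zy)$, $*(0)$, $*(xy)$, $*(zz)$\\ \hline
$(3,1,1)$, $f=x\omega$ & $\theta$ &
$\Z_{06}(yz)$, $\Z_{07}(zx)$, $\Z_{08}(yy+zx)$, $\Z_{09}(yz+zx)$,
$\Z_{10}^\alpha(\alpha yz+zy)$, $\Z_{11}(yy-yz+zy)$, $\Z_{12}(zz)$,
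$\Z_{13}(yy+zz)$, $\Z_{14}^\alpha(\alpha yy+yz+zz)$, $*(0)$, $*(yy)$\\ \hline
$(3,1,1)$, $f=z\omega$ & $\theta$ &
$\Z_{15}(0)$, $\Z_{16}(xx)$, $\Z_{17}(xy)$, $\Z_{18}(yz)$, $\Z_{19}(xx+yz)$,
$\Z_{20}(xy+yz)$, $\Z_{21}(yy+yz)$, $\Z_{22}(xx+yy+yz)$\\ \hline
$(2,2,1)$, {\rm(a)} & $w;\theta$ &
$\M_{01}(xy;0)$, $\M_{02}^\alpha(\alpha xy+yx;0)$, $\M_{03}(xy+yy;0)$,
$\M_{04}(yy;0)$, $\M_{05}(yy;xy)$, $\M_{06}(xy+yy;xy)$, $\M_{07}(xy+2yx;yx)$,
$\M_{08}(xy;yy)$, $\M_{09}^\alpha(\alpha xy+yx;yy)$\\ \hline
$(2,2,1)$, {\rm(b)} & $w;\theta$ &
$\N_{01}(xx;0)$, $\N_{02}(xy;0)$, $\N_{03}(yy;0)$, $\N_{04}(xx+yy;0)$,
$\N_{09}(xx;yy)$, $\N_{10}(xy;yy)$\\ \hline
$(2,2,1)$, {\rm(c)} & $\theta$ & $\Z_{05}(0)$\\ \hline
$(2,2,1)$, {\rm(d)} & $l;\theta$ &
$\Z_{35}(y;0)$, $\Z_{36}(x;yy)$, $\Z_{37}(x;0)$\\ \hline
$(2,2,1)$, {\rm(e)} & $\theta$ & $\Z_{23}(0)$\\ \hline
$(2,2,1)$, {\rm(f)} & $p,q,\gamma;\theta$ &
$\Z_{24}(1,0,0;0)$, $\Z_{30}^{\alpha\neq-1}(\alpha,1,0;0)$, $\Z_{31}(0,1,0;xy)$,
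$\Z_{32}(-\frac12,1,0;yy)$, $\Z_{33}(-\frac12,1,1;0)$,
$\Z_{34}(-\frac12,1,1;yy)$\\ \hline
$(2,1,2)$ & {\rm cubic} &
$\N_{05}(0)$, $\N_{06}(x^3)$, $\N_{07}(x^2y)$, $\N_{08}(x^3+xy^2)$\\ \hline
$(2,1,1,1)$ & $\beta$ & $\Z_{38}(0,0,1)$, $\Z_{39}(1,0,0)$, $*(0,0,0)$\\ \hline
$(1,1,1,1,1)$ & & $\Z_{40}$\\ \hline
\end{longtable}
\end{theoremA}

\begin{proof}
The table collects Lemmas~\ref{212} and~\ref{long} and Section~\ref{normal}. In a
split algebra the $4$-dimensional summand has type $(1,1,1,1)$ or $(2,1,1)$. The
first case is $\beta=0$. In the second, $W$, $f$ and $\theta$ can be written with
two letters, and Section~\ref{normal} reduces such data to the other five marked
entries. All six are visibly split.
\end{proof}

To recover the multiplication tables of \cite{afk} from \eqref{table}, let $x,y,z$
be dual to the generators used there, in order and up to scalars. There are three
exceptions. For $\Z_{10}$--$\Z_{14}$ and $\Z_{30}$--$\Z_{37}$, interchange $x$ and
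$y$. For $\Z_{23}$, take $(x,y)=(e_2^*,e_1^*-e_2^*)$. For $\Z_{24}$, take
$(x,y)=(e_1^*-e_2^*,e_2^*)$.

\section{The geometric classification of Zinbiel algebras}

\subsection{Definitions and notation}

The Zinbiel products on $\C^5$ form a Zariski closed subset $\Zin$ of
$\mathrm{Hom}(\C^5\otimes\C^5,\C^5)$. The orbits of $\GL_5$ on it are the
isomorphism classes. An algebra is {\it rigid} if its orbit is open. Since the
irreducible components are $\GL_5$-stable, this happens exactly when the orbit is
dense in a component.

\subsection{Method of the description of the components}

The products of a fixed type $(h_k)$ form a locally closed set. Sending a product
to the flag $A\supset A^2\supset A^3\supset\cdots$ maps this set equivariantly onto
a flag variety of dimension $\frac12(25-\sum h_k^2)$. Let $\F$ be a $\GL_5$-stable
constructible subset, and let $\F^0$ be its fibre over one flag. Then
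\begin{equation}\label{dim}
\F=\GL_5\cdot\F^0,\qquad \dim\F=\tfrac12\Bigl(25-\sum h_k^2\Bigr)+\dim\F^0 .
\end{equation}
In particular, $\F$ is irreducible if $\F^0$ is. When $A^4=0$, we fix a basis adapted
to the flag. The points of $\F^0$ are then just the coefficients in \eqref{table},
in Lemma~\ref{212}, or in a surjection $V\otimes V\to A^2$.

\subsection{The geometric classification of $5$-dimensional Zinbiel algebras}

\begin{theoremB}
The irreducible components of $\Zin$ are the closures of the following $12$
families. In particular, $\dim\Zin=24$. The rigid algebras are the $8$ algebras in
the last column.

\begin{longtable}{|l|l|c|c|}
\hline
 & {\rm All algebras of type} & {\rm Dimension} & {\rm Dense orbit}\\ \hline
$\F_1$ & $(3,2)$ & $24$ & {\rm none}\\
$\F_2$ & $(3,1,1)$ with $W$ skew & $22$ & $\Z_{22}$\\
$\F_3$ & $(2,1,2)$ & $21$ & $\N_{08}$\\
$\F_4$ & $(4,1)$ & $20$ & {\rm none}\\
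$\F_5$ & $(3,1,1)$ with $W=\spn{xx}$ & $20$ & {\rm none}\\
$\F_6$ & $(2,2,1)$, class {\rm(a)} & $20$ & $\M_{06}$\\
$\F_7$ & $(2,2,1)$, class {\rm(c)} & $20$ & $\Z_{05}$\\
$\F_8$ & $(2,2,1)$, class {\rm(d)} & $20$ & $\Z_{35}$\\
$\F_9$ & $(2,2,1)$, class {\rm(e)} & $20$ & $\Z_{23}$\\
$\F_{10}$ & $(2,2,1)$, class {\rm(f)} & $20$ & {\rm none}\\
$\F_{11}$ & $(2,1,1,1)$ & $20$ & $\Z_{38}$\\
$\F_{12}$ & $(1,1,1,1,1)$ & $20$ & $\Z_{40}$\\ \hline
\end{longtable}
\end{theoremB}

\begin{proof}
{\it Step 1. The families are irreducible and have the stated dimensions.}
The fibres $\F_1^0$, $\F_3^0$ and $\F_4^0$ are open in vector spaces of dimensions
$18$, $1+4+8$ and $16$. A point of $\F_2^0$ or $\F_5^0$ is a triple
$(w_1,l_1,\theta)$. By Lemma~\ref{line} these fibres are irreducible, of dimensions
$3+3+9$ and $3+1+9$.

A point of $\F_6^0,\dots,\F_{10}^0$ consists of a pair $(W,f)$, a basis of $W$ and
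a form $\theta$. The basis and the form contribute $4$ parameters each. In each
class the pairs form an irreducible set of dimension $4$:
\begin{itemize}
\item in (a), we choose $x$ and a line in $(V^*\otimes V^*)/\spn{xx}$;
\item in (c), we choose a binary cubic with distinct roots;
\item in (d), we choose $x$ and $l$;
\item in (e), the pairs form one $\GL(V)$-orbit with finite stabilizer, because
$\tf=2yxx$ forces $x\to sx$, $y\to ty$, and then $f$ forces $s^2t=st^2=1$;
\item in (f), we choose $\spn x$, then $p:q$, and then $f$ in an open subset of a
plane.
\end{itemize}
Formula \eqref{dim} now settles $\F_1,\dots,\F_{10}$. By Lemma~\ref{long},
$\F_{11}$ is the image of $\GL_5\times\C^3$ under a map with $8$-dimensional fibres,
and $\F_{12}$ is an orbit with $5$-dimensional stabilizer.

\smallskip
{\it Step 2. The closures cover $\Zin$.}
The algebras outside the twelve families are the zero algebra, those of type
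$(2,3)$, and those of class (b). The zero algebra lies in every closure, by scaling.

An algebra of type $(2,3)$ is given by a $3$-dimensional space of bilinear forms on
a plane. This space contains a pencil of symmetric forms, and hence a nonzero
degenerate symmetric form $xx$. Write it as $\spn{xx,w,\theta}$. The algebra is then
the limit of $A(\spn{xx,w},\,t\,xxx,\,\theta)\in\F_6$ as $t\to0$.

In class (b), take $w_1=\omega$, so that $au_1=x(a)e$ and $u_2$ annihilates the
algebra. Replace this product by $au_1=x(a)e+t\,y(a)u_2$. For $t\ne0$ the result
lies in $\F_3$, by Lemma~\ref{212}.

\smallskip
{\it Step 3. No closure contains another.}
Suppose that $\F_i\subseteq\overline{\F_j}$ with $i\neq j$. The families are
disjoint, and each contains a dense open subset of its closure. So
$\dim\F_i<\dim\F_j$, and therefore $j\le3$ and $i>j$. The algebras in $\F_1$, $\F_2$
and $\F_3$ satisfy the closed conditions
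\[A^2A=0,\qquad \dim\{a\in A: aA=0\}\ge2.\]
The first condition fails in $\F_5,\dots,\F_{12}$, where $\tf\ne0$ or $a^2a\neq0$.
The second fails for the algebras in $\F_4$ given by a nondegenerate form. Hence
$i\le3$. But $A^3=0$ holds in $\F_1$ and fails in $\F_2$ and $\F_3$, while
$\dim A^2\le2$ holds in $\F_2$ and fails in $\F_3$. These conditions are closed as
well, a contradiction.

\smallskip
{\it Step 4. Dense orbits.}
The families $\F_7$, $\F_9$ and $\F_{12}$ are single orbits. In five more families,
the algebra in the last column is singled out by nonempty open conditions on the
parameters (Lemmas~\ref{212} and~\ref{long} and Section~\ref{normal}):
\begin{itemize}
\item in $\F_2$, $l\notin\spn{x,y}$ and the cubic $Qv$ has distinct roots;
\item in $\F_3$, the cubic has distinct roots;
\item in $\F_6$, $W\not\subseteq B$, $W$ contains a non-symmetric form, and
$\theta\notin N$;
\item in $\F_8$, $l\notin\spn x$;
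\item in $\F_{11}$, $\beta_3\neq0$.
\end{itemize}
The other four families have no dense orbit. The stabilizer of the flag acts on the
$18$-dimensional fibre $\F_1^0$ through $\GL_3\times\GL_2$, which has dimension
$13$. The families $\F_4$, $\F_5$ and $\F_{10}$ carry the nonconstant invariant
rational functions
\[\frac{\det(\theta+\theta^T)}{\det(\theta-\theta^T)},\qquad
\frac{\det(\beta+\beta^T)}{\det(\beta-\beta^T)},\qquad \frac pq.\]
Here $\theta$ is the form that defines an algebra of type $(4,1)$, and $\beta$ is
the restriction of $\theta$ to $\ker x$ in $\F_5$.
\end{proof}

\subsection{Comparison with the earlier classification}\label{compare}

The list in \cite{afk} consists of our non-split algebras together with
$\Z_{25},\dots,\Z_{29}$. These five appear there among the algebras with
one-dimensional annihilator, but $e_3+e_4$ and $e_5$ both annihilate them.

For $\Z_{25}$ and $\Z_{26}$, put $x=e_1^*-e_2^*$ and $y=e_2^*$. Then
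$W=\spn{xx,xy}$ and $f=-xxx$, with $\theta\equiv yy$ and $\theta=0$ respectively. For
$\Z_{27}$, $\Z_{28}$ and $\Z_{29}$, put $x=e_1^*$ and $y=e_2^*$. Then
$W=\spn{\omega,xy}$, and $(f,\theta)$ equals $(-(x+y)\omega,0)$, $(-x\omega,yy)$ and
$(-x\omega,0)$ respectively. Hence
\[\Z_{25}\cong\M_{08},\quad \Z_{26}\cong\M_{01},\quad \Z_{27}\cong\N_{04},\quad
\Z_{28}\cong\N_{10},\quad \Z_{29}\cong\N_{02}.\]

Twelve of the sixteen closed sets in Theorem~B of \cite{afk} are our components.
The other four are not maximal.
\begin{enumerate}
\item The family $\Z_{14}^\alpha$ lies in $\F_2$, hence in the orbit closure of
$\Z_{22}$. Explicitly, adding the product $e_4e_3=te_5$ to $\Z_{14}^\alpha$ gives an
algebra isomorphic to $\Z_{22}$ for $t\ne0$ and $\alpha\ne0,\frac14$.
\item The algebra $\Z_{24}$ lies in $\F_{10}$. It is the member $\alpha=\infty$ of
the family $\Z_{30}^\alpha$.
\item The algebra $\Z_{27}$ belongs to class (b), so it is a degeneration of
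$\N_{08}$.
\item The algebra $\Z_{34}$ lies in $\F_{10}$. Explicitly, add the products
$e_1e_1=e_2e_3=e_5$ and $e_3e_2=2e_5$ to $\Z_{30}^\alpha$. The result is isomorphic
to $\Z_{30}^\alpha$ for $\alpha\ne0,-\frac12,-1$, and it equals $\Z_{34}$ for
$\alpha=-\frac12$.
\end{enumerate}
In particular, $\Z_{24}$, $\Z_{27}$ and $\Z_{34}$ are not rigid.

\end{document}
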